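# A short proof of large-data local well-posedness for the skew mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Tataru proved that the skew mean curvature flow of immersions $\mathbb R^d\to\mathbb R^{d+2}$, $d\ge2$, is locally well-posed for large data with curvature in $H^s$, $s>d/2$. We give a short proof. It uses one equation for the immersion, one energy estimate of integer order, one $L^2$ difference estimate and one limit.

## 1. Introduction

Let $F$ be an immersion of an oriented $d$-manifold into $\mathbb R^{d+2}$. Write $g$ for its metric, $A$ for its second fundamental form, $\mathbf H=g^{ab}A_{ab}$ for its mean curvature, and $N$ for the orthogonal projection onto its normal plane. Let $J$ be $N$ followed by the positive rotation by $\pi/2$. The skew mean curvature flow is
$$N\partial_tF=J\mathbf H,\qquad F(0)=F_0. \tag{1.1}$$

**Known results.** Song and Sun [SS] and Song [S] solved (1.1) for smooth closed submanifolds. Li [Li] treated transversal perturbations of planes and large regular data. Huang and Tataru treated small rough data in [HT1, HT2]. For small critical data, see [SZZ].

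The best large-data result is [HT, Theorem 1.4]. It gives local well-posedness, in a suitable gauge and for a time $T(M,c_0)$, when $d\ge2$, $s>d/2$ and
$$c_0I\le g_0\le c_0^{-1}I,\qquad \big\||D|^{\sigma_d}(g_0-I)\big\|_{H^{s+1-\sigma_d}}\le M,\qquad \|\mathbf H_0\|_{H^s}\le M. \tag{1.2}$$
Here $\sigma_d=1$ for $d\ge3$, and $\sigma_2$ is slightly less than $1$.

The proof in [HT] is the only one I know. It couples a Schrödinger equation for $A$ to parabolic equations for the metric and the normal connection. It also uses a global normal frame, three new scales of function spaces, and an Euler scheme regularized by a sixth-order geometric flow.

**Statement.** Let $\mathcal K(M,c_0)$ be the set of immersions $F_0:\mathbb R^d\to\mathbb R^{d+2}$ with
$$c_0I\le g_0\le c_0^{-1}I,\qquad \|D^2F_0\|_{H^s}\le M.$$
By elliptic regularity (Lemma 6), (1.2) implies $F_0\in\mathcal K(M',c_0)$ with $M'=M'(M,c_0)$. Fix a standard radial mollifier $\varphi_\delta$.

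**Theorem 1.** *Let $d\ge2$ and $s>d/2$. There are $\delta,T,C>0$, depending only on $d,s,M,c_0$, such that the following hold for data in $\mathcal K(M,c_0)$, in the gauge*
$$\partial_tF\perp\partial_a(\varphi_\delta*F_0),\qquad a=1,\dots,d. \tag{1.3}$$

*(a) Existence. There is a solution of (1.1) with $F-F_0\in C([0,T];H^{s+2})\cap C^1([0,T];H^s)$. It satisfies $\|F-F_0\|_{H^{s+2}}\le C$ and $C^{-1}I\le g\le CI$.*

*(b) Uniqueness. It is the only solution with this regularity.*

*(c) Continuous dependence. If $\|D(F_0^n-F_0)\|_\infty+\|D^2(F_0^n-F_0)\|_{H^s}\to0$, then $F^n-F^n_0\to F-F_0$ in $C([0,T];H^{s+2})$.*

*(d) Weak Lipschitz dependence. $\|F(t)-\tilde F(t)\|_2\le C\|F_0-\tilde F_0\|_2$.*

*(e) Higher regularity. If $D^2F_0\in H^\sigma$ with $\sigma>s$, then $F-F_0\in C([0,T];H^{\sigma+2})$, with norm at most $C_\sigma(1+\|D^2F_0\|_{H^\sigma})$.*

The same difference estimate gives the $C^2$ uniqueness of [HT, Theorem 1.3].

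**Theorem 2.** *Consider solutions $F\in C^1([0,T]\times\mathbb R^d)$ of (1.1) with $F(t)\in C^2$, for which $g^{-1}$, $\partial_tF$, $DF$, $D^2F$ and $\|A(t)\|_2$ are bounded. Two such solutions with the same data agree up to a time-dependent diffeomorphism.*

**What is new.** The contribution is the proof, which rests on three observations.

1. The gauge (1.3) freezes $d$ components of $F$, and the curvature controls the other two. So the covariant energy controls $F$ with no loss of derivatives, and no auxiliary equations or frames are needed.
2. If two solutions are compared at their *midpoint*, the quadratic Taylor terms cancel. The difference estimate then needs only $C^2$ bounds.
3. The energy tolerates the constant-coefficient viscosity $\varepsilon\Delta^2$. So approximate solutions come from Picard iteration, and one limit removes both the viscosity and the smoothing of the data.

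Several ingredients are borrowed. Writing a flow as a graph over a reference submanifold is classical. Identity (3.5) is from [SS, S], and estimating the normal part of a difference is from [HT]. Fourth-order viscosity is used in [KPV]. The limit is the Bona–Smith argument with Tao's frequency envelopes; see [IT, ABITZ]. No result of these papers is assumed.

**Scope.** Sections 2–6 prove Theorems 1 and 2. Section 7, which they do not need, recovers the bounds in a normal frame and the regular solutions of [HT, Theorem 1.2].

Our gauge is not the heat gauge, so we do not estimate the auxiliary norms attached to that gauge in [HT]. Part (d) measures the distance between immersions, as [HT, Proposition 4.3] does for submanifolds. In §7.2 we also obtain $L^2$-Lipschitz dependence of $A$ when $s\ge2$. That last bound is not claimed for $s<2$.

## 2. The gauge

Let $\Sigma=\mathbb R^d$, with gradient $D$ and Laplacian $\Delta$. Put $\Lambda=(1-\Delta)^{1/2}$, $\|u\|_{H^r}=\|\Lambda^ru\|_2$ and $H^\infty=\bigcap_rH^r$.

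For use in §7.3 only, Sections 2–5 are written so that $\Sigma$ may be any oriented manifold of bounded geometry, with $D$ its Levi-Civita connection. The Sobolev calculus and the Gagliardo–Nirenberg inequalities hold there [T, Ch. 7; Ha, §12], and commuting derivatives produces only lower-order terms.

Fix a smooth *reference immersion* $B:\Sigma\to\mathbb R^{d+2}$, meaning that
$$\kappa|\xi|\le|DB\,\xi|\le\kappa^{-1}|\xi|,\qquad D^2B\in H^\infty.$$
Constants depend on $B$ only through these bounds. Let $P(x)$ be the orthogonal projection onto the tangent plane of $B$. We consider
$$F=B+u,\qquad |Du|\le\kappa/2. \tag{2.1}$$

Then $|P\,DF\,\xi|\ge\kappa|\xi|/2$. So $F$ is an immersion whose tangent plane is uniformly transversal to $\ker P$. Let $\Pi$ be the projection onto $\ker P$ along this tangent plane. The quantities $g,N,J,\Pi$ are smooth functions of $(DB,Du)$. For every vector $v$,
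$$v=\Pi Nv+(1-\Pi)Pv,\qquad\text{hence}\qquad |v|\simeq|Nv|+|Pv|. \tag{2.2}$$

Since also $N\Pi=N$ and $P\Pi=0$, the flow (1.1) in the gauge $P\partial_tF=0$ is equivalent to
$$\partial_tu=X(u):=\Pi J\mathbf H=\Pi J\,g^{ab}D_aD_b(B+u). \tag{2.3}$$
We will use that $PX(u)=0$, and that $X(u)=J\mathbf H+V^a\partial_aF$ with $|V|\lesssim|\mathbf H|$.

We write $\nabla$ for the covariant derivative of $F$ on normal-valued tensors, $\Delta^\perp=\nabla^a\nabla_a$, and $d\mu$ for the volume form of $g$. Indices are raised with $g$, and $*$ between tensors denotes a linear combination of contractions. Along any family of oriented 2-planes, $N(dJ)N=0$. In particular $\nabla J=0$.

## 3. The energy estimate

**Lemma 3.** *Let $0\le\varepsilon\le1$ and $T\le1$. Let $u\in C^1([0,T];H^\infty)$ solve*
$$\partial_tu=X(u)-\varepsilon\Delta^2u, \tag{3.1}$$
*and suppose that (2.1) holds and $\|u\|_{W^{2,\infty}}+\|u\|_{H^2}\le K$. Then for every integer $m\ge3$,*
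$$\|u(t)\|_{H^m}\le C(m,K,B)\,\big(1+\|u(0)\|_{H^m}\big).$$

*Proof.* Put $k=m-2$ and
$$f=(u,Du,D^2u,D^2B,D^{k+2}B),\qquad Y_q=1+\|f\|_{H^q}\simeq1+\|u\|_{H^{q+2}}.$$

*Step 1: products.* Let $\mathcal R_j$ denote any finite sum of terms
$$\Phi(x,Du)*D^{i_1}f*\dots*D^{i_n}f,\qquad n\ge1,\quad i_1+\dots+i_n\le j,$$
where $\Phi$ and all its derivatives are bounded. The derivative of an $\mathcal R_j$ is an $\mathcal R_{j+1}$.

Since $f$ is bounded in $L^2\cap L^\infty$, the Gagliardo–Nirenberg inequalities give
$$\|D^if\|_p\lesssim Y_q^{i/q}\qquad\text{for }\ \frac{i}{2q}\le\frac1p\le\frac12 .$$
By Hölder's inequality,
$$\|\mathcal R_j\|_2\lesssim Y_q^{j/q}\qquad(j\le q). \tag{3.2}$$
In the same way, a term with at least two factors, all $i_\nu\le q$, and total order $j\le2q$ has $L^1$ norm $\lesssim Y_q^{j/q}$.

*Step 2: the energy.* Define
$$E(u)=\int|\nabla^kA|_g^2\,d\mu+\|D^{k+2}(Pu)\|_2^2.$$
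We have $A=ND^2F$, and $\nabla S=NDS+\mathcal R_0*S$ for normal-valued tensors $S$. By induction and the Leibniz rule,
$$\nabla^kA=ND^{k+2}u+\mathcal R_{k-1},\qquad D^{k+2}(Pu)=PD^{k+2}u+\mathcal R_{k-1}.$$
Absorb the factors $g^{-1/2}$ and $(\det g)^{1/4}$ into the first expression, and call the resulting pair $Z$. Then
$$E=\|Z\|_2^2,\qquad Z=\Psi(x,Du)D^{k+2}u+\mathcal R_{k-1}, \tag{3.3}$$
where the linear map $\Psi$ satisfies $|\Psi\zeta|\simeq|\zeta|$ by (2.2). Since $\|\mathcal R_{k-1}\|_2\lesssim Y_k^{1-1/k}$, we get $1+E\simeq Y_k^2$.

*Step 3: the variation of $E$ along $X(u)$.* The second term of $E$ does not vary, because $PX(u)=0$. The first term is invariant under reparametrization, so the tangential part of $X(u)$ contributes the integral of a divergence, which is zero.

For a normal variation $\partial_\tau F=\omega$, put $\nabla_\tau=N\partial_\tau$. Differentiating the definitions of $g$ and $A$ gives the usual formulas
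$$\begin{gathered}
\partial_\tau g=-2\langle A,\omega\rangle,\qquad \nabla_\tau A=\nabla^2\omega+A*A*\omega,\\
[\nabla_\tau,\nabla]S=(\nabla A*\omega+A*\nabla\omega)*S.
\end{gathered} \tag{3.4}$$
The commutator comes from the variation of the Christoffel symbols and from the normal curvature $[\partial_\tau N,\partial_aN]$.

The Gauss and Ricci equations give $[\nabla_a,\nabla_b]S=A*A*S$. With the Codazzi equation, this gives $\nabla^2\mathbf H=\Delta^\perp A+A*A*A$. Taking $\omega=J\mathbf H$ and commuting $k$ times, we obtain
$$\nabla_\tau\nabla^kA=J\Delta^\perp\nabla^kA+\sum_{i+j+l=k}\nabla^iA*\nabla^jA*\nabla^lA. \tag{3.5}$$

The sum is an $\mathcal R_k$, and $\partial_\tau g$ is bounded. The leading term drops out, since
$$\int\langle J\Delta^\perp S,S\rangle\,d\mu=-\int\langle J\nabla S,\nabla S\rangle\,d\mu=0.$$
Hence $|E'(u)[X(u)]|\lesssim Y_k^2$.

*Step 4: the variation of $E$ along $-\Delta^2u$.* This variation raises the order of a factor $D^if$ by four, and turns a coefficient $\Phi$ into $\Phi'*D^3f$. So by (3.3),
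$$Z'[-\Delta^2u]=-\Psi D^{k+2}\Delta^2u+\mathcal R_{k+3}=-\Delta^2Z+\mathcal R_{k+3}.$$
Therefore
$$\tfrac12E'(u)[-\Delta^2u]=-\|\Delta Z\|_2^2+\int\mathcal R_k*\mathcal R_{k+3}.$$

Put $q=k+2$. In the last integral, integrate by parts once wherever a factor has order $k+3$. Every term then has at least two factors, each of order at most $q$, and total order at most $2q-1$. By Step 1, the integral is $O(Y_q^{2-1/q})$.

Also $\Delta Z=\Psi\Delta D^{k+2}u+\mathcal R_{k+1}$, so (3.2) gives $Y_q\lesssim1+\|\Delta Z\|_2$. Hence
$$E'(u)[-\Delta^2u]\le-cY_q^2+CY_q^{2-1/q}\le C.$$

Steps 3 and 4 give $\frac d{dt}E\le C(1+E)$. Gronwall's inequality finishes the proof. ∎

## 4. The difference estimate

**Lemma 4.** *Let $u_\pm$ satisfy (2.1) and $\|u_\pm\|_{W^{2,\infty}}\le K$ on $[0,T]$, where $T\le1$. Suppose that*
$$\partial_tu_\pm=X(u_\pm)+e_\pm,$$
*with $\partial_tu_\pm,e_\pm\in L^\infty_tL^2$ and $u_+-u_-\in L_t^\infty H^2$. Then*
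$$\|u_+-u_-\|_{L^\infty_tL^2}\lesssim\|u_+(0)-u_-(0)\|_2+\|e_+\|_{L_t^\infty L^2}+\|e_-\|_{L_t^\infty L^2}.$$
*The constant depends only on $d$, $\kappa$, $K$ and $\|D^2B\|_\infty$. No decay of $D^2B$ is needed.*

*Proof.* Write $B+u_\pm=G\pm w$ and $e=|e_+|+|e_-|$. Condition (2.1) is convex, so it holds for the midpoint $G$. From now on all geometric quantities refer to $G$.

Split $w=\omega+U^a\partial_aG$ with $\omega=Nw$. Then
$$N\partial_aw=\nabla_a\omega+A_{ab}U^b,\qquad \Theta_{ab}:=\langle\partial_aw,\partial_bG\rangle=\nabla_aU_b-\langle A_{ab},\omega\rangle. \tag{4.1}$$

*Step 1: equations for $G$ and $w$.* The operator $F\mapsto J\mathbf H$ has the form $\Phi(DF)D^2F$. Its linearization at $G$ is
$$\mathcal Lw=\Phi(DG)D^2w+(\Phi'(DG)Dw)D^2G.$$
Write the tangential velocities of $X(u_\pm)$ as $V\pm W$; they are bounded. Insert
$$\Phi(DG\pm Dw)=\Phi(DG)\pm\Phi'(DG)Dw+O(|Dw|^2)$$
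into the two equations. Adding and subtracting them gives
$$\begin{aligned}
\partial_tG&=J\mathbf H+V^a\partial_aG+O(|Dw|+e),\\
\partial_tw&=\mathcal Lw+V^a\partial_aw+W^a\partial_aG+O(|Dw|^2+e).
\end{aligned} \tag{4.2}$$
The term $Dw*D^2w$ has cancelled in the second line. This is the reason for using the midpoint.

*Step 2: the functional.* Let $\mathcal I=\frac12\int|\omega|^2d\mu$. We have
$$N\partial_t\omega=N(\partial_tw-U^a\partial_a\partial_tG),\qquad \partial_t\,d\mu=\langle\partial^aG,\partial_a\partial_tG\rangle\,d\mu.$$
One integration by parts gives
$$\mathcal I'=\int\big(\langle\omega,\partial_tw\rangle+\langle Q,\partial_tG\rangle\big)\,d\mu, \tag{4.3}$$
where $Q$ is the componentwise divergence of $U^a\omega-\frac12|\omega|^2\partial^aG$. By (4.1),
$$Q=\nabla_a(U^a\omega)-\tfrac12|\omega|^2\mathbf H-\langle\omega,\partial^aw\rangle\partial_aG,\qquad |Q|\lesssim|w|\,(|w|+|Dw|).$$
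To justify (4.3) at the stated regularity, mollify $G$ and $w$ in time. Each of $\omega,Q,\partial_tw,\partial_tG$ then converges in $L^2_{t,x}$.

Insert (4.2) into (4.3). The $W$ term vanishes because $\omega$ is normal. The two $V$ terms cancel because $\langle Q,\partial_aG\rangle=-\langle\omega,\partial_aw\rangle$.

*Step 3: the main terms.* Let $\Delta_g$ be the Laplace–Beltrami operator, acting componentwise. Varying $\mathbf H=\Delta_gG$ and using $N(dJ)N=0$ gives
$$N\mathcal Lw=J(\Delta_gw-2\Theta_{ab}A^{ab}).$$
Integrate by parts, using (4.1) and $\partial_a(J\omega)=J\nabla_a\omega-\langle A_a^b,J\omega\rangle\partial_bG$. This gives
$$\begin{aligned}
\int\langle\omega,\mathcal Lw\rangle\,d\mu&=\int\Big(\langle J\nabla^a\omega,A_{ab}\rangle U^b+\langle A^{ab},J\omega\rangle\Theta_{ab}\Big)d\mu\\
&=\int\langle A_{ab},\nabla^a(U^bJ\omega)\rangle\,d\mu+O(\|w\|_2^2).
\end{aligned}$$
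On the other hand,
$$\int\langle Q,J\mathbf H\rangle\,d\mu=-\int\langle\mathbf H,\nabla_b(U^bJ\omega)\rangle\,d\mu.$$

The two integrals cancel by the Codazzi equation $\nabla^aA_{ab}=\nabla_b\mathbf H$, in its weak form
$$\int\langle A_{ab},\nabla^aY^b\rangle\,d\mu=\int\langle\mathbf H,\nabla_bY^b\rangle\,d\mu$$
for normal-valued vector fields $Y$. This identity contains only two derivatives of $G$. It therefore holds for compactly supported Lipschitz $Y$, by mollifying $G$ and projecting $Y$ onto the new normal planes. A cutoff extends it to $Y^b=U^bJ\omega\in W^{1,1}$.

*Step 4: conclusion.* Only the error terms remain. Since $w$ and $Dw$ are bounded,
$$|\mathcal I'|\lesssim\int\big(|w|^2+|w||Dw|^2+|w|e\big).$$
Integration by parts gives $\int|Dw|^4\lesssim\int|w||Dw|^2|D^2w|$, and hence
$$\|Dw\|_4^2\lesssim\|D^2w\|_\infty\|w\|_2.$$
Thus $|\mathcal I'|\lesssim\|w\|_2^2+\|e\|_2^2$. The same bound holds for $\frac d{dt}\|Pw\|_2^2$, because $PX(u_\pm)=0$. By (2.2), $\mathcal I+\|Pw\|_2^2\simeq\|w\|_2^2$. Apply Gronwall's inequality. ∎

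## 5. Existence

Let $S_j=\mathbf 1_{\Lambda\le2^j}$ and $\pi_j=S_j-S_{j-1}$ for $j\ge0$. For $u_0\in H^r$, define the frequency envelope
$$\gamma_j=2^{-j}+\sum_{i\ge0}2^{-|i-j|}\,2^{ri}\|\pi_iu_0\|_2.$$
Then $\gamma_i\le2^{|i-j|}\gamma_j$ and $\|\gamma\|_{\ell^2}\lesssim1+\|u_0\|_{H^r}$. The map $u_0\mapsto\gamma$ is continuous from $H^r$ to $\ell^2$.

**Proposition 5.** *Let $r>d/2+2$ and $R>0$. There is $T=T(r,R,B)\in(0,1]$ with the following property. If $\|u_0\|_{H^r}\le R$ and $|Du_0|\le\kappa/4$, then (2.3) has a solution $u\in C([0,T];H^r)$ with $u(0)=u_0$, $|Du|\le3\kappa/8$ and*
$$\|\pi_ju(t)\|_2\lesssim2^{-rj}\gamma_j\qquad(j\ge0). \tag{5.1}$$
*If also $u_0\in H^{r'}$ with $r'>r$, these conclusions hold with $r'$ in place of $r$, on the same interval.*

*Proof.* Fix $\rho\in(d/2+2,r)$. Choose $\eta\in(0,1]$ so that $\|v\|_{H^\rho}\le\eta$ implies $|Dv|\le\kappa/8$. Set
$$\mathcal U=\{u:\|u-u_0\|_{H^\rho}\le\eta\}.$$
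On $\mathcal U$, the bounds assumed in Lemmas 3 and 4 hold with $K=K(R)$. Choose $j_0=j_0(R)$ so that $\|S_ju_0-u_0\|_{H^\rho}\le\eta/4$ for $j\ge j_0$. Fix an integer $m\ge r+1$.

*Approximate solutions.* For $j\ge j_0$, let $u_j$ solve (3.1) with $\varepsilon=2^{-j^2}$ and data $S_ju_0$. This problem is semilinear. The map $X:H^m\to H^{m-2}$ is Lipschitz on bounded sets satisfying (2.1), and
$$\|e^{-\varepsilon t\Delta^2}\|_{H^{m-2}\to H^{m-2+i}}\lesssim_\varepsilon t^{-i/4}\qquad(0<t\le1).$$
Picard iteration with $i=2$ gives a local solution. Repeated use of Duhamel's formula with $i=3$ shows that it lies in $C^1_tH^\infty$. By Lemma 3, it continues on $[0,1]$ as long as it stays in $\mathcal U$.

*Uniform bounds.* Suppose that $u_{j_0},\dots,u_l$ lie in $\mathcal U$ on $[0,T']$, where $T'\le1$. Lemma 3 gives
$$\|u_j\|_{H^m}\lesssim1+\|S_ju_0\|_{H^m}\lesssim2^{(m-r)j}\gamma_j. \tag{5.2}$$
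In particular $\|2^{-j^2}\Delta^2u_j\|_2\lesssim2^{-rj}\gamma_j$. Treating the viscous terms as errors in Lemma 4, we get
$$\|u_{j+1}-u_j\|_2\lesssim2^{-rj}\gamma_j\qquad(j_0\le j<l). \tag{5.3}$$

These bounds imply (5.1) for $u_l$, with a constant independent of $l$ and $T'$:

- For $j_0\le j\le l$, we have $\|\pi_ju_l\|_2\lesssim\|u_l-u_j\|_2+2^{-mj}\|u_j\|_{H^m}\lesssim2^{-rj}\gamma_j$.
- For $j>l$, we have $\|\pi_ju_l\|_2\lesssim2^{-mj}2^{(m-r)l}\gamma_l\le2^{-rj}\gamma_j$.
- For $j<j_0$, we have $\|\pi_ju_l\|_2\lesssim1\lesssim2^{-rj}\gamma_j$.

Hence $\|u_l\|_{H^r}\lesssim1$. The equation gives $\|\partial_tu_l\|_2\lesssim1$. By interpolation,
$$\|u_l(t)-u_l(0)\|_{H^\rho}\le Ct^{1-\rho/r}.$$
The same bound holds for $u_{j_0},\dots,u_{l-1}$.

Choose $T\le1$ with $CT^{1-\rho/r}\le\eta/4$. If $T'\le T$, these finitely many solutions stay within $\eta/2$ of $u_0$ in $H^\rho$. By continuity in time, they exist and lie in $\mathcal U$ on all of $[0,T]$. This holds for every $l$.

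*The limit.* By (5.3), $u_l$ converges in $C_tL^2$. By (5.1), its high frequencies are uniformly small in $H^r$, so it converges in $C_tH^r$. The viscous terms tend to zero in $L^2$. The limit therefore solves (2.3) and satisfies (5.1).

For $r'>r$, repeat the derivation of (5.1) with $r'$ and $m\ge r'+1$. The functions $u_j$ are the same, and they are already known to lie in $\mathcal U$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

Let $F_0\in\mathcal K(M,c_0)$. Set
$$r=s+2,\qquad \kappa=\tfrac12\sqrt{c_0},\qquad B=\varphi_\delta*F_0,\qquad u_0=F_0-B.$$
Since $\|D^2F_0\|_\infty\lesssim M$, we can fix $\delta=\delta(M,c_0)$ so that $|Du_0|\le\kappa/4$. Then $B$ is a reference immersion with bounds depending only on $M$ and $c_0$.

The mollifier is even, so Taylor's formula gives $\|u_0\|_{H^{\sigma+2}}\lesssim\|D^2F_0\|_{H^\sigma}$ for $\sigma\ge0$. Proposition 5 and equation (2.3) now give (a) and (e).

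Our solution has $|Du|\le3\kappa/8$. A second solution that agrees with it at some time therefore satisfies (2.1) for a little longer, and Lemma 4 shows that they still agree. This proves (b).

Now let $\tilde F=\tilde B+\tilde u$ be the solution with data $\tilde F_0$. The right side of (2.3) has the form $\Phi(DB,Du)(D^2B+D^2u)$. So $\tilde u$ solves the equation with reference $B$, up to an error $e$ with
$$\|e\|_2\lesssim\|D(B-\tilde B)\|_\infty+\|D^2(B-\tilde B)\|_2.$$
Lemma 4 gives
$$\|u-\tilde u\|_{L^\infty_tL^2}\lesssim\|u_0-\tilde u_0\|_2+\|D(B-\tilde B)\|_\infty+\|D^2(B-\tilde B)\|_2. \tag{6.1}$$
Both the right side and $\|B-\tilde B\|_2$ are $\lesssim\|F_0-\tilde F_0\|_2$. This proves (d).

In (c) we have $u_0^n\to u_0$ in $H^r$, so (6.1) gives $u^n\to u$ in $C_tL^2$. The envelopes converge in $\ell^2$, so by (5.1) the high frequencies of $u^n$ are uniformly small in $H^r$. Hence $u^n\to u$ in $C_tH^r$. ∎

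### The hypotheses of Huang and Tataru

**Lemma 6.** *If a $C^2$ immersion $F_0$ satisfies (1.2), then $\|D^2F_0\|_{H^s}\le C(M,c_0)$.*

*Proof.* We drop the subscript $0$. By (1.2), $Dg\in H^s$, so $g\in C_b^\infty+H^{s+1}$. Hence smooth functions of $g$, like elements of $H^s$, are multipliers on $H^\sigma$ for $|\sigma|\le s$. We have
$$\Delta_gF=g^{ab}\partial_a\partial_bF-\Gamma^c\partial_cF=\mathbf H,\qquad \Gamma^c,\ \mathbf H\in H^s.$$
The gradient $DF$ is bounded, and $H^s$ embeds in a Hölder space. So Schauder estimates on unit balls give $D^2F\in L^\infty$.

Since $\sigma_d<d/2$, Sobolev's inequality gives $g-g_\infty\in L^p\cap L^\infty$ for some $p<\infty$ and some constant matrix $g_\infty$ (which is $I$ in [HT]). Write
$$g_\infty^{ab}\partial_a\partial_bF=\mathbf H+\Gamma^c\partial_cF+(g_\infty^{ab}-g^{ab})\partial_a\partial_bF.$$
If $D^2F\in L^q\cap L^\infty$, the right side lies in $L^{\tilde q}$, where $1/\tilde q=\min(1/q+1/p,\,1/2)$. The Calderón–Zygmund inequality then gives $D^2F\in L^{\tilde q}$. No harmonic part occurs, by Liouville's theorem, because $DF$ is bounded. Starting from $q=\infty$, finitely many steps give $D^2F\in L^2$.

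Let $L=1-\Delta_g$. We claim that for $v\in H^1$,
$$\|v\|_{H^{\sigma+2}}\lesssim\|Lv\|_{H^\sigma}\qquad(-1\le\sigma\le s).$$
Since $g$ is Lipschitz, $L$ is an isomorphism $H^1\to H^{-1}$ and $H^2\to L^2$. Interpolation gives the claim for $\sigma\in[-1,0]$. For $\sigma>0$, apply the case $\sigma-1$ first to $v$ and then to $\partial v$, using
$$L\partial v=\partial Lv+(\partial g^{ab})\partial_a\partial_bv-\partial(\Gamma^c\partial_cv)+\Gamma^c\partial_c\partial v.$$

Finally take $B=\varphi_1*F$ and $v=F-B\in H^2$. Then $D^2B\in H^\infty$, and $Lv-v=\Delta_gB-\mathbf H\in H^s$. Repeated use of the claim gives $v\in H^{s+2}$. All bounds depend only on $M$ and $c_0$. ∎

Theorem 1 and Lemma 6 prove [HT, Theorem 1.4]. Conditions (1.2) persist with new constants, since $g-g_0\in C_tH^{s+1}$ and $A\in C_tH^s$.

### Proof of Theorem 2

Let $F,\tilde F$ be two such solutions. Put $B=\varphi_\delta*F_0$, with $\kappa$ and $\delta$ chosen as above. All derivatives of $DB$ are bounded.

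We have $|F(t)-F_0|\lesssim t$, and so $|DF(t)-DF_0|\lesssim\sqrt t$ by interpolation. For $t\le t_0$, with $t_0$ depending only on the assumed bounds, the implicit function theorem solves
$$P(x)\big(F(t,\phi_t(x))-F_0(x)\big)=0$$
with $|\phi_t(x)-x|\lesssim t$. Differentiating this relation shows that $D\phi_t=I+O(\sqrt t)$ and that $D^2\phi_t$ is bounded.

So $\phi_t$ is a diffeomorphism, and $u=F(t,\phi_t)-B$ satisfies (2.1) and (2.3). Moreover $|\partial_tu|\lesssim|A|$ is bounded in $L^2$. Define $\tilde u$ in the same way.

The difference $w=u-\tilde u$ lies in $L^\infty_tL^2$ and satisfies $Pw=0$. By (2.2),
$$|D^2w|\lesssim|A|+|\tilde A|+|Dw|+|w|.$$
Absorbing $Dw$ by interpolation on unit cubes and summing gives $w\in L_t^\infty H^2$. Lemma 4 now gives $w=0$ on $[0,t_0]$.

If $\tilde F(t)\circ\psi=F(t)$, the chain rule bounds $D\psi$, $(D\psi)^{-1}$ and $D^2\psi$ in terms of the assumed bounds alone. So we may replace $\tilde F$ by $\tilde F\circ\psi$ and repeat the argument with a uniform time step. ∎

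## 7. Complements

Write $\|S\|_{\mathsf H^k}^2=\sum_{j\le k}\int|\nabla^jS|_g^2\,d\mu$ for the intrinsic Sobolev norm.

### 7.1. A normal frame

The curvature $\Omega$ of the normal bundle of $B$ is a closed 2-form, quadratic in $D^2B$. So $\Omega$ and all its derivatives lie in $L^1$. The 1-form $\beta_b=\Delta^{-1}\sum_a\partial_a\Omega_{ab}$ satisfies $d\beta=\Omega$, and
$$|\hat\beta(\xi)|\lesssim_n|\xi|^{-1}\langle\xi\rangle^{-n}\qquad\text{for all }n.$$
Thus $\beta\in C_b^\infty$ and $|D|^{1-\sigma_d}\beta\in H^\infty$.

The connection $\nabla-\beta J$ on this bundle is flat. It therefore has a parallel unit section $\nu_B\in C_b^\infty(\mathbb R^d)$. By (2.2), we may set
$$\nu_1=\frac{N\nu_B}{|N\nu_B|},\qquad \nu_2=J\nu_1.$$
Then $\nu_1-\nu_B$ is a smooth function of $(x,Du)$ that vanishes at $Du=0$, so it lies in $C_tH^{s+1}$. The variables used in [HT] therefore satisfy
$$\lambda=A\cdot(\nu_1+i\nu_2)\in C_tH^s,\qquad \langle D\nu_1,\nu_2\rangle-\beta\in C_tH^s,$$
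with bounds depending only on $M$ and $c_0$.

### 7.2. Lipschitz dependence in stronger norms

*For every integer $0\le l\le s=r-2$, the solutions of Proposition 5 satisfy*
$$\|u(t)-\tilde u(t)\|_{H^l}\lesssim\|u_0-\tilde u_0\|_{H^l}.$$
For $l=2$, this bounds $\|A-\tilde A\|_2$ and $\|\lambda-\tilde\lambda\|_2$.

*Proof.* By continuous dependence we may take data in $H^\infty$. Cut the segment between them into $1/\tau$ equal pieces, and let $F$ and $F+w$ be consecutive solutions.

Lemma 4 and interpolation with the $H^\infty$ bounds give $w=O(\tau^{3/4})$ in every Sobolev norm. So $w$ solves the linearized equation up to $O(\tau^{3/2})$. Writing $w=\omega+U^a\partial_aF$ and using (3.4), we get
$$N\partial_tw=J(\Delta^\perp\omega+A*A*\omega+U^a\nabla_a\mathbf H)+V^aN\partial_aw+O(\tau^{3/2}).$$
Subtract $U^aN\partial_a\partial_tF=U^a(J\nabla_a\mathbf H+A_{ab}V^b)$ and use (4.1). The result is
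$$(N\partial_t-V^a\nabla_a)\omega=J\Delta^\perp\omega+A*A*\omega+O(\tau^{3/2}).$$
Remove $V$ by a reparametrization and commute derivatives as in (3.5). This gives
$$\frac d{dt}\|\omega\|_{\mathsf H^l}\lesssim\sum_{i+j+n\le l}\|\nabla^iA*\nabla^jA*\nabla^n\omega\|_2+O(\tau^{3/2}).$$

The product rule $H^{s-i}\cdot H^\sigma\subset H^{\sigma-i}$, valid for $0\le i\le\sigma\le s$, bounds the sum by $C(R)\|\omega\|_{H^l}$. It also shows that $\|\omega\|_{\mathsf H^l}\simeq\|\omega\|_{H^l}$. Since $w=\Pi\omega+(1-\Pi)Pw(0)$, we obtain
$$\|w(t)\|_{H^l}\le C(R)\|w(0)\|_{H^l}+O(\tau^{3/2}).$$
Sum over the pieces and let $\tau\to0$. ∎

### 7.3. Regular data with only intrinsic bounds

*Let $k>d/2$ be an integer. Let $F_0:\Sigma\to\mathbb R^{d+2}$ be a smooth, complete, oriented immersion with $|A_0|\le K$ and $\|A_0\|_{\mathsf H^k}\le M$. Then (1.1) has a solution with $\|A(t)\|_{\mathsf H^k}\le2M$, for a time depending only on $d,k,K,M$.*

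This contains the existence statement of [HT, Theorem 1.2], whose hypotheses bound $|A_0|$ by Sobolev embedding. By Lemma 4, the solution is unique in its gauge.

*Proof.* We need only construct a reference immersion. Each $x$ has a neighbourhood $\mathcal O_x$ whose image is a graph $y''=\psi(y')$ over a ball of fixed radius in the tangent plane at $x$, with $|D\psi|\le1$. Put $\alpha(x)=\|A_0\|_{\mathsf H^k(\mathcal O_x)}$. By Fubini's theorem, $\alpha\in L^2\cap L^\infty$. The induction in Step 2 of Lemma 3, carried out on this ball, gives
$$\|\psi\|_{C^2}\lesssim\|\psi\|_{H^{k+2}}\lesssim\alpha.$$

In $\mathbb R^{d+2}$, set $\chi=\varphi_\delta*\frac12\operatorname{dist}^2(\cdot,F_0(\mathcal O_x))$. For $|y|<9\delta$, the squared distance differs from $|y''|^2$ by $O(\alpha\delta^3)$. Hence
$$\big|D^j\big(\chi-\tfrac12|y''|^2\big)\big|\lesssim_j\alpha\delta^{3-j}\qquad(j\ge1,\ |y|<8\delta).$$
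Consider the set where $D\chi$ is orthogonal to the eigenspace of the two largest eigenvalues of $D^2\chi$. Rescale by $\delta$ and apply the implicit function theorem. For small $\delta$, this set is a graph $y''=\tilde\psi(y')$ over $|y'|<4\delta$, with
$$|D^j\tilde\psi|\lesssim_j\alpha\delta^{2-j}\qquad(j\ge0).$$

The definition uses no coordinates, so these graphs agree for nearby $x$. Let $B(x)$ be the point of this graph nearest to $F_0(x)$. Then $B$ is a smooth immersion with $|DB-DF_0|\lesssim\delta$, and it has uniform charts in which $B=(z,\tilde\psi(z))$. Give $\Sigma$ the metric induced by $B$. This metric has bounded geometry, and $|D^jB|\lesssim_j\alpha$ for $j\ge2$. So $B$ is a reference immersion with $\kappa=1$.

In these charts $u_0=F_0-B$ equals $(-D\tilde\psi^{\mathsf T}\zeta,\zeta)$, where
$$\zeta=\psi\big(z-D\tilde\psi(z)^{\mathsf T}\zeta\big)-\tilde\psi(z).$$
Differentiate this equation. The top derivative of $\zeta$ on the right has coefficient $O(\delta^2)$ and is absorbed. The other terms are estimated inductively by Gagliardo–Nirenberg, which gives $\|\zeta\|_{H^{k+2}(|z|<\delta)}\lesssim\alpha(x)$. Squaring and integrating in $x$ bounds $u_0$ in $H^{k+2}$.

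Proposition 5 now applies with $r=k+2$. For solutions in $H^\infty$, (3.5) gives $\frac d{dt}\|A\|_{\mathsf H^k}^2\le C$. The integrated inequality passes to our solution by continuous dependence. Shrinking $T$ gives the bound $2M$. ∎

## References

- [ABITZ] T. Alazard, N. Burq, M. Ifrim, D. Tataru, C. Zuily, *Nonlinear interpolation and the flow map for quasilinear equations*, arXiv:2410.06909.
- [Ha] R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982).
- [HT] J. Huang, D. Tataru, *Local well-posedness of the skew mean curvature flow for large data*, arXiv:2512.21634.
- [HT1] J. Huang, D. Tataru, *Local well-posedness of skew mean curvature flow for small data in $d\ge4$ dimensions*, Comm. Math. Phys. 389 (2022).
- [HT2] J. Huang, D. Tataru, *Local well-posedness of the skew mean curvature flow for small data in $d\ge2$ dimensions*, arXiv:2202.10632.
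- [IT] M. Ifrim, D. Tataru, *Local well-posedness for quasi-linear problems: a primer*, Bull. Amer. Math. Soc. 60 (2023).
- [KPV] C. Kenig, G. Ponce, L. Vega, *The Cauchy problem for quasi-linear Schrödinger equations*, Invent. Math. 158 (2004).
- [Li] Z. Li, *Global transversal stability of Euclidean planes under skew mean curvature flow evolutions*, arXiv:2007.07007; *Global and local theory of skew mean curvature flows*, arXiv:2010.14011.
- [S] C. Song, *Local existence and uniqueness of skew mean curvature flow*, arXiv:1904.03822.
- [SS] C. Song, J. Sun, *Skew mean curvature flow*, arXiv:1502.04525.
- [SZZ] J. Shao, Z. Zhang, Y. Zhou, *Global well-posedness in the critical Besov space of the skew mean curvature flow in $\mathbb R^d$: $d\ge3$*, arXiv:2611.39286.
- [T] H. Triebel, *Theory of Function Spaces II*, Birkhäuser, 1992.
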